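\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ur}{\underline r}
\newcommand{\ut}{\underline\tau}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tj}{Tj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf An elementary construction of the moduli spaces of
semiquasihomogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

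Adding terms of higher weighted degree to a quasihomogeneous polynomial $f_0$
with an isolated singularity produces the semiquasihomogeneous singularities
with principal part $f_0$. Up to isomorphism they all occur in one family over
an affine space $T_-$, and to classify them is to form a quotient of this space.
In general the quotient becomes a complex space only after numerical invariants
have been fixed (see \cite{LP} for the background).

Greuel, Hertling and Pfister \cite{GHP} found that it suffices to fix the
Hilbert function of the Tjurina algebra. They showed that the isomorphism classes
are the orbits of an algebraic group $G$, that each stratum with constant Hilbert
function has a quasiprojective geometric quotient, and that this quotient is a
coarse moduli space. The purpose of this article is to give a short and
self-contained proof of their theorem (\cite[Theorem 4.7]{GHP}, Theorem
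\ref{main} below), including non-reduced strata and non-reduced base spaces.

The original proof, the only one known to us, has three substantial ingredients.
The $V$-filtration of the Gauss--Manin system is used to show that isomorphisms
respect the weights. The quotient theorem of Greuel and Pfister \cite{GP} for
unipotent groups gives quotients of a stratification defined by two filtrations.
Finally, a symmetry of the Kodaira--Spencer matrix, which comes from the residue
pairing, identifies this stratification with the one by Hilbert functions.

None of the three is needed here. The first is replaced in \S2 by one
application of the chain rule; we have not found this argument in the
literature. The other two are replaced in \S4 by the following observation. On a
stratum, the initial terms of the Tjurina ideal form a vector bundle, and it is
constant along the orbits of the unipotent part of $G$. Where one of its
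Pl\"ucker coordinates is non-zero, each such orbit meets the complementary
coordinate subspace exactly once. These slices are the charts of the quotient,
and the Pl\"ucker coordinates also show that the quotient by $G$ is
quasiprojective.

The group $G$ and the strata are those of \cite{GHP}. The normal form in \S1 is
Arnold's \cite[12.6]{AGV}, and the vector fields in \S3 come from \cite{LP}; we
prove what we use about them. Removing terms degree by degree with the help of
tangent spaces is the method of complete transversals \cite{BKP}, which Hefez and
Hernandes \cite{HH} applied to plane branches. Local slices are also the basic
tool in \cite{GP}. Recent quotient theorems for graded unipotent groups, under
hypotheses on the stabilizers, can be found in \cite{Q,Mo,HHJ}. We use none of
these results.

Besides standard commutative algebra and the exponential map of a unipotent
group, we take two general facts for granted.
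\begin{itemize}
\item[(A)] A quasiprojective (quasiaffine) $\C$-scheme has a quasiprojective
(quasiaffine) geometric quotient by any finite group. After analytification,
every invariant holomorphic map factors uniquely through this quotient
(\cite[Exp.~V]{SGA}, \cite{Ca}).
\item[(B)] A $\C$-scheme of finite type with a quasiaffine morphism to a
projective space is quasiprojective (\cite[\S5]{EGA}).
\end{itemize}

\section{Normal forms for right equivalence}

As in \cite[\S2]{GHP}, we fix integers $d,w_1,\dots,w_n$ with $0<w_i\le d/2$ and
give $x_i$ the degree $w_i$. Put $w=\min w_i$ and $|\alpha|=\sum w_i\alpha_i$.
Let $f_0\in\C[x]$ be homogeneous of degree $d$ with an isolated singularity. A
power series is {\bf semiquasihomogeneous} if its part of lowest degree, the
{\bf principal part}, is a polynomial of this kind.

We work over an arbitrary $\C$-algebra $B$. The {\bf order} of $g\in B[[x]]$ is
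the lowest degree of a monomial in $g$, and $H_c$ is the ideal of series of order
$\ge c$. A vector field $\xi=\sum\xi_i\partial_i$ has order $\ge e$ if
$\xi_i\in H_{w_i+e}$ for all $i$. We write
$\Jac(f)=(\partial_1f,\dots,\partial_nf)$ and
\[
V(B)=f_0+H_{d+1}.
\]
An {\bf automorphism} of $B[[x]]$ means an invertible substitution
$x_i\mapsto\varphi(x_i)\in(x)$.

Choose a monomial basis of $\C[x]/\Jac(f_0)$. Let $m_1,\dots,m_k$ be its members
of degree $>d$, and put $e_j=\deg m_j-d>0$. The affine space $T=T_-$ is the span
of the $m_j$. Thus a point $t=\sum t_jm_j\in T(B)$ is itself a polynomial, and we
set $F_t=f_0+t$.

\begin{lemma}\label{div}
For $f\in V(B)$, the ring $B[[x]]$ is the direct sum of $\Jac(f)$ and the free
$B$-module on the basis monomials. Let $q_f$ be the projection to the second
summand. If $g\in H_c$, then $q_f(g)\in H_c$ and $g=\xi f+q_f(g)$ for some $\xi$
of order $\ge c-d$.
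\end{lemma}

\begin{proof}
Write the part of $g$ of degree $c$ as $\xi_0f_0+b$, where $\xi_0$ is homogeneous
of degree $c-d$ and $b$ is a combination of basis monomials of degree $c$. Then
$g-\xi_0f-b\in H_{c+1}$, and iteration gives a decomposition as stated.

To see that the sum is direct, suppose that $\xi f=b$ is a non-zero combination of
basis monomials, of order $c$. If $\ord\xi<c-d$, the lowest part of $\xi$ kills
$f_0$. The $\partial_if_0$ form a regular sequence, so this part is a homogeneous
combination of the fields $\partial_if_0\,\partial_l-\partial_lf_0\,\partial_i$.
Subtract from $\xi$ the same combination with $f$ in place of $f_0$. This raises
$\ord\xi$ and does not change $\xi f$. Hence we may assume $\ord\xi\ge c-d$. But
then the lowest part of $b$ lies in $\Jac(f_0)$, which is impossible.
\end{proof}

In particular $q_f$ commutes with base change, it maps $H_{d+1}$ to $T(B)$, and
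$H_c\subset\Jac(f)$ for large $c$.

Let $R(B)$ be the group of automorphisms with $\varphi(x_i)-x_i\in H_{w_i+1}$,
and let $K(B)$ be the group of operators $g\mapsto u\varphi(g)$ with
$\varphi\in R(B)$ and $u\in1+(x)$. These groups are unipotent modulo each $H_c$.
So the elements of $K(B)$ are the exponentials $e^\theta$ of the operators
$\theta=\xi+a$ with $\ord\xi\ge1$ and $a\in(x)$, and $R(B)$ corresponds to $a=0$.
Since $\theta$ raises orders and $e^\theta f-f=(1+\theta/2+\cdots)\theta f$,
\begin{equation}\label{lead}
e^\theta f-f\ \text{ and }\ \theta f\ \text{ have the same order and the same
lowest part.}
\end{equation}

\begin{proposition}\label{nf}
For $f\in V(B)$ there is exactly one $t=N(f)\in T(B)$ with $F_t\in R(B)f$.
\end{proposition}

\begin{proof}
Suppose $f=F_t+g$ with $g\in H_c$, $c>d$. Write $g=\xi f+q_f(g)$ as in Lemma
\ref{div}. Then $e^{-\xi}f\equiv F_{t+q_f(g)}$ modulo $H_{c+1}$. Iterating this
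gives existence; the process converges because $\ord\xi\ge c-d$.

If $F_{t'}=e^\xi F_t$ and $t'-t\in H_c$, then $t'-t\equiv\xi F_t$ modulo
$H_{c+1}$ by \eqref{lead}. Applying $q_{F_t}$ gives $t'-t\in H_{c+1}$. Hence
$t'=t$.
\end{proof}

For $\lambda\in B^*$ put
$\sigma_\lambda g=\lambda^{-d}g(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n)$. Then
$\sigma_\lambda F_t=F_{\lambda t}$, where $\C^*$ acts on $T$ by
$(\lambda t)_j=\lambda^{e_j}t_j$. Let $\Gamma$ be the linear algebraic group of
graded automorphisms of $\C[x]$ which fix $f_0$. Both $\Gamma$ and
$\sigma_\lambda$ normalize $R$, and they commute with each other. By uniqueness,
$N$ is compatible with base change. Therefore $\gamma t=N(\gamma F_t)$ defines an
algebraic action of $\Gamma$ on $T$ which commutes with $\C^*$. Its image in
$\Aut(T)$ is denoted by $E=E_{f_0}$.

\begin{proposition}\label{finite}
The identity component of $\Gamma$ acts trivially on $T$. In particular $E$ is
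finite.
\end{proposition}

\begin{proof}
If $\xi\in\operatorname{Lie}\Gamma$, then $\xi F_t\in H_{d+1}\cap\Jac(F_t)$. By
Lemma \ref{div}, $\xi F_t=\eta F_t$ with $\ord\eta\ge1$. Over the dual numbers
this gives $N((1+\epsilon\xi)F_t)=N(e^{\epsilon\eta}F_t)=t$. So the Lie algebra
acts trivially.
\end{proof}

An {\bf analytic algebra} is the local ring of a complex space at a point. The
following argument of Tougeron \cite{To} allows us to ignore convergence.

\begin{lemma}\label{conv}
Let $B$ be an analytic algebra and let $f,f'\in V(B)$ be convergent. If
$f'=u\varphi(f)$ for a formal unit $u$ and a formal automorphism $\varphi$, then
the same holds for a convergent $u$ and $\varphi$.
\end{lemma}

\begin{proof}
The ideal $\Jac(f')$ contains a power of $(x)$ in $B[[x]]$, and so, by faithful
flatness, in $B\{x\}$. Truncating $u$ and $\varphi$ at a high order, we obtain
\[
\tilde u\tilde\varphi(f)=f'+\sum b_{il}\,\partial_if'\,\partial_lf'
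\quad\text{with } b_{il}\in(x)B\{x\}.
\]
Put $z_i=\sum_ly_{il}\partial_lf'$ with new variables $y_{il}$. Taylor's formula
gives $f'(x+z)=f'+\sum(y_{il}+Q_{il})\partial_if'\partial_lf'$ with convergent
$Q_{il}\in(y)^2$. By the implicit function theorem, the equations
$y_{il}+Q_{il}=b_{il}$ have a convergent solution $y_{il}\in(x)$. Then
$z_i\in(x)^2$, so $x\mapsto x+z$ is an automorphism, and it takes $f'$ to
$\tilde u\tilde\varphi(f)$.
\end{proof}

\noindent{\bf Example.} We follow the running example of \cite{GHP},
$f_0=x^3+y^3+z^7$ with weights $7,7,3$ and $d=21$. Here
$(m_1,\dots,m_5)=(xz^5,yz^5,xyz^3,xyz^4,xyz^5)$ and
$(e_1,\dots,e_5)=(1,1,2,5,8)$.

\section{Invariance of the weight filtration}

The next statement is \cite[Theorem 2.1]{GHP}, where it is deduced from the
$V$-filtration on the Brieskorn lattice.

\begin{theorem}\label{filt}
Let $f,g\in\C[[x]]$ be semiquasihomogeneous, and let $g=u\varphi(f)$ for a unit
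$u$ and an automorphism $\varphi$. Then $\varphi(H_c)=H_c$ for all $c$.
\end{theorem}

\begin{proof}
Since $u^{-1}g$ is again semiquasihomogeneous, we may assume $u=1$. Then $g$ is
semiquasihomogeneous both in the coordinates $x_i$ and in the coordinates
$y_i=\varphi(x_i)$. Let $\nu$ and $\nu'$ be the weighted orders with respect to
$x$ and $y$, and put
\[
a=\min_i\frac{\nu(y_i)}{w_i},\qquad b=\min_j\frac{\nu'(x_j)}{w_j}.
\]
Then $\nu\ge a\nu'$ and $\nu'\ge b\nu$. By symmetry we may assume $a\le b$. It
suffices to prove $a\ge1$, for then $\nu=\nu'$.

Let $p_i(x)$ be the part of $y_i$ of degree $aw_i$, and let $g_0(y)$ be the
principal part of $g$ with respect to $y$. The polynomial map
$p=(p_1,\dots,p_n)$ is not zero, and the origin is the only critical point of
$g_0$ in $\C^n$. So there is an $i$ with $(\partial_ig_0)(p)\ne0$. This polynomial
is the lowest part of $\partial g/\partial y_i$ with respect to $x$, whence
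\[
\nu(\partial g/\partial y_i)=a(d-w_i).
\]
On the other hand
\[
\frac{\partial g}{\partial y_i}
=\sum_j\frac{\partial g}{\partial x_j}\frac{\partial x_j}{\partial y_i},\qquad
\nu\Bigl(\frac{\partial g}{\partial x_j}\Bigr)\ge d-w_j,\qquad
\nu\Bigl(\frac{\partial x_j}{\partial y_i}\Bigr)\ge a(bw_j-w_i)\ge a^2w_j-aw_i .
\]
Hence $a(d-w_i)\ge d-w_j+a^2w_j-aw_i$ for some $j$, that is,
\[
(1-a)d\le(1-a^2)w_j .
\]
If $a<1$, this gives $d\le(1+a)w_j<2w_j\le d$, a contradiction.
\end{proof}

Since base spaces may be non-reduced, we also need the statement in families.

\begin{proposition}\label{filtB}
Let $B$ be an analytic algebra and $f,f'\in V(B)$. If $f'=u\varphi(f)$ for a unit
$u$ and an automorphism $\varphi$, then $\varphi(H_c)=H_c$ for all $c$.
\end{proposition}

\begin{proof}
Write $\varphi(x_i)=y_i+\eta_i$, where $y_i\in H_{w_i}$ and $\eta_i$ consists of
the terms of degree $<w_i$. Let $\mathfrak a\subset B$ be the ideal generated by
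the coefficients of all $\eta_i$. By the symmetry between $\varphi$ and
$\varphi^{-1}$, it is enough to show $\mathfrak a=0$. Theorem \ref{filt} says that
$\mathfrak a$ lies in the maximal ideal $\mathfrak m$, and that $\varphi$ modulo
$\mathfrak m$ induces an automorphism $\bar\varphi_0$ of the associated graded
ring $\C[x]$. By Nakayama's lemma we may assume $\mathfrak m\mathfrak a=0$. Then
\[
\sum_i(\partial_if)(y)\,\eta_i=\varphi(f)-f(y)\in H_d .
\]
If $\mathfrak a\ne0$, let $-e<0$ be the minimum of the numbers $\ord\eta_i-w_i$.
The terms of degree $d-e$ give a non-trivial relation
$\sum\bar\varphi_0(\partial_if_0)\,\eta_i^0=0$, with
$\eta_i^0\in\mathfrak a\otimes_\C\C[x]$ of degree $w_i-e<d/2$. However, the
coefficients of a relation among the members of a regular sequence lie in the
ideal which they generate. Here the generators have degrees $d-w_i\ge d/2$, so
this is impossible.
\end{proof}

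\section{The Kodaira--Spencer kernel and its orbits}

Let $A=\C[t_1,\dots,t_k]$ with $\deg t_j=-e_j$, so that
$F=f_0+\sum t_jm_j\in V(A)$ is homogeneous of degree $d$. A polynomial vector
field $\delta$ on $T$ is determined by $\delta F\in T(A)$. Its value at
$t\in T(B)$ is written $\delta(t)\in T(B)$. The {\bf kernel of the
Kodaira--Spencer map} is
\[
\cL=\{\delta\mid\delta F\in(F)+(x)\Jac(F)\}.
\]
(The ideal contains a power of $(x)$, so convergence plays no role.) In other
words, $\cL$ consists of the fields which lift to a derivation $\delta-\xi$ of
$A[[x]]$ preserving $(F)$ and $(x)$. It is therefore a graded Lie algebra.

Let $\varepsilon=\sum e_jt_j\,\partial/\partial t_j$ be the Euler field. The
identity $\sum w_ix_i\partial_iF=d\cdot F+\varepsilon F$ shows that
$q_F(F)=-\varepsilon F/d$. For $\alpha\ne0$ we have $x^\alpha F\in H_{d+1}$. So
for every $\alpha$ we can define a vector field $\delta_\alpha$ by
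\[
\delta_\alpha F=q_F(x^\alpha F).
\]
It is homogeneous of degree $|\alpha|$, and zero for large $|\alpha|$. Lemma
\ref{div} gives
\begin{equation}\label{lift}
\delta_\alpha F=x^\alpha F-\xi_\alpha F\quad\text{with }\ord\xi_\alpha\ge|\alpha|,
\end{equation}
so that $\delta_\alpha\in\cL$. For $t\in T(B)$ and
$a=\sum a_\alpha x^\alpha\in B[[x]]$ we have
\begin{equation}\label{qa}
q_{F_t}(aF_t)=\sum a_\alpha\delta_\alpha(t).
\end{equation}
Taking $B=A$, we see that $\cL=\sum A\delta_\alpha$.

Let $L_+$ be the span of the homogeneous elements of $\cL$ of degree $\ge w$, and
let $L=L_+\oplus\C\varepsilon$. These are finite-dimensional Lie algebras. The
algebra $L_+$ contains $\delta_\alpha$ for $\alpha\ne0$, and for reasons of degree
it is contained in $\sum_{\alpha\ne0}A\delta_\alpha$. For $t\in T(B)$ put
\[
W_t=\{\delta(t)\mid\delta\in B\otimes L\}=\sum B\delta_\alpha(t).
\]
By \eqref{qa}, the Tjurina ideal of $F_t$ is
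\begin{equation}\label{tj}
(F_t)+\Jac(F_t)=\Jac(F_t)\oplus W_t .
\end{equation}
In particular $W_0=0$, because $f_0\in\Jac(f_0)$.

The fields in $L_+$ are {\bf triangular}: the coefficient of
$\partial/\partial t_j$ involves only those $t_l$ with $e_l\le e_j-w$. Hence
$G_+=\exp L_+$ is a unipotent group acting algebraically on $T$. For
$g\in G_+(B)$, the polynomial $(gt)_j-t_j$ involves only these same variables.

By the definition of $N$, each element of $E$ lifts to an automorphism of $A[[x]]$
which fixes $F$ and preserves $(x)$. So $E$ preserves $\cL$. As it commutes with
$\C^*$, it also preserves $L_+$. We obtain algebraic groups
\[
G^\circ=G_+\rtimes\C^*\ \subset\ G=G_+\rtimes(E\cdot\C^*)
\]
acting on $T$, and $G^\circ$ is normal of finite index in $G$.

\begin{lemma}\label{flow}
For $\delta\in B\otimes L_+$ and $t\in T(B)$, the polynomials $\delta(t)$ and
$\exp(\delta)t-t$ have the same order $c$ and are congruent modulo $H_{c+w}$.
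\end{lemma}

\begin{proof}
Let $c=\ord\delta(t)$ and $t(s)=\exp(s\delta)t$. We claim that
$t_j(s)=t_j+s\,\delta(t)_j$ whenever $\deg m_j<c+w$. Indeed, the derivative of
$t_j(s)$ depends only on coordinates $t_l(s)$ with $\deg m_l\le\deg m_j-w<c$.
These are constant, by induction on the degree.
\end{proof}

\begin{proposition}\label{unip}
For $t,t'\in T(B)$ we have $F_{t'}\in K(B)F_t$ if and only if $t'\in G_+(B)t$.
\end{proposition}

\begin{proof}
Let $t(s)=\exp(s\delta)t$ with $\delta\in B\otimes L_+$. By \eqref{lift},
\[
\tfrac{d}{ds}F_{t(s)}=\theta_sF_{t(s)},\qquad\theta_s=\xi_s+a_s,\quad
\ord\xi_s\ge1,\quad a_s\in(x),
\]
with coefficients in $B[s]$. Since $\theta_s$ raises orders, successive
integration gives unique solutions of $\dot\kappa_s=\theta_s\kappa_s$ and
$\dot\varphi_s=\xi_s\varphi_s$ with $\kappa_0=\varphi_0=\mathrm{id}$. By the
Leibniz rule and uniqueness, $\varphi_s$ is multiplicative,
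$\kappa_s(g)=\kappa_s(1)\varphi_s(g)$, and $\kappa_sF_t=F_{t(s)}$. Thus
$F_{t(1)}\in K(B)F_t$.

Conversely, let $F_{t'}=e^{\xi+a}F_t$ and $t'-t\in H_c$. By \eqref{lead},
$t'-t\equiv\xi F_t+aF_t$ modulo $H_{c+1}$. Applying $q_{F_t}$ gives
$t'-t\equiv\delta(t)$, where
$\delta=\sum_{\alpha\ne0}a_\alpha\delta_\alpha\in B\otimes L_+$. By Lemma
\ref{flow}, $t'-\exp(\delta)t\in H_{c+1}$. The first part allows us to replace
$t$ by $\exp(\delta)t$, and after finitely many steps $t=t'$.
\end{proof}

Let $B=\cO_{S,s}$ be an analytic algebra. A convergent $f\in V(B)$ defines a
deformation $\{f=0\}\subset(\C^n,0)\times(S,s)$ with the zero section. An
isomorphism between two such deformations with section lifts to a substitution,
which is invertible because the equations lie in $(x)^2$. By Lemma \ref{conv},
$f$ and $f'$ therefore define isomorphic deformations if and only if
$f'=u\varphi(f)$ for a formal unit $u$ and a formal automorphism $\varphi$.

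\begin{theorem}\label{orbits}
Let $B$ be an analytic algebra and $t,t'\in T(B)$. Then $F_t$ and $F_{t'}$ define
isomorphic deformations with section if and only if $t'\in G(B)t$.
\end{theorem}

\begin{proof}
Units of $B$ have roots, so $G(B)$ is generated by $G_+(B)$, $E$ and $B^*$. Each
of these preserves the isomorphism class, by Proposition \ref{unip} and \S1.

Conversely, let $F_{t'}=u\varphi(F_t)$. By Proposition \ref{filtB}, $\varphi$
induces a graded automorphism $\varphi_0$ of $B[x]$, and $u(0)\varphi_0(f_0)=f_0$.
Choose $\lambda\in B^*$ with $\lambda^{-d}=u(0)$. Then
$u(0)\varphi_0=\sigma_\lambda\gamma$ for some $\gamma\in\Gamma(B)$, and so
$u\varphi\in K(B)\sigma_\lambda\gamma$. It follows that
$F_{t'}\in K(B)F_{\lambda\gamma t}$, and Proposition \ref{unip} gives
$t'\in G_+(B)\lambda\gamma t$. Finally, $\gamma$ acts as an element of $E$ by
Proposition \ref{finite}, since $B$ is local.
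\end{proof}

\noindent{\bf Example} (continued). Put $D=2t_3-\frac{10}7t_1t_2$. The monomials
$x^\alpha=1,z,z^2,x,y$ give, up to a constant factor, the generators
\[
\varepsilon(t),\qquad Dm_4+(\cdots)m_5,\qquad Dm_5,\qquad t_2m_5,\qquad t_1m_5
\]
of $W_t$.

\section{Slices and moduli spaces for contact equivalence}

Fix integers $d=c_0<c_1<c_2<\cdots$ with $c_i-c_{i-1}\le w$. The choice made in
\cite{GHP} is $c_i=d+iw$. For $f\in V(B)$ and $i\ge1$ put
\[
\Tj_i(f)=B[[x]]\big/\bigl((f)+\Jac(f)+H_{c_i}\bigr).
\]
For $B=\C$ the dimensions $\tau_i$ of these algebras form the {\bf Hilbert
function $\ut$ of the Tjurina algebra}. Let $\mu_i$ be the number of basis
monomials of degree $<c_i$, and write $r_i=\mu_i-\tau_i$, $r_0=0$. These sequences
are eventually constant.

The {\bf stratum} $U_{\ur}\subset T$ is the locally closed subscheme whose
$B$-points are those $t$ for which every $\Tj_i(F_t)$ is locally free of rank
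$\mu_i-r_i$. It is defined by Fitting ideals, so its analytification has the same
universal property for complex spaces. We only consider $\ur$ for which it is
non-empty. Each of $G_+(B)$, $E$ and $B^*$ changes $F_t$ by a unit and an
automorphism preserving the $H_c$. Hence $U_{\ur}$ is $G$-invariant.

A {\bf family of deformations of negative weight with principal part}
$X_0=\{f_0=0\}$ is a morphism of complex spaces $\mathcal X\to S$ with a section,
regarded as a germ along the section, which at each $s\in S$ is isomorphic to the
deformation defined by a convergent $f\in V(\cO_{S,s})$. (In \cite{GHP} the local
equation may have another principal part, provided that the fibre is isomorphic
to one with principal part $f_0$. By Theorem \ref{filt}, a unit and a coordinate
change, both independent of the parameters, bring such an equation into
$V(\cO_{S,s})$.) The family is {\bf $\ut$-constant} if the modules $\Tj_i(f)$ are
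free of rank $\tau_i$. By Proposition \ref{filtB} this does not depend on the
choice of $f$. Let $\Def^-_{X_0,\ut}(S)$ be the set of isomorphism classes of such
families over $S$.

A {\bf coarse moduli space} for this functor is a complex space $M$ with a natural
transformation $\psi:\Def^-_{X_0,\ut}\to\Hom(-,M)$ which is bijective over a
reduced point, and through which every natural transformation to a functor
$\Hom(-,M')$ factors uniquely.

\medskip
We now construct slices. Say that $m_j$ and $t_j$ have {\bf level} $i$ if
$c_{i-1}\le\deg m_j<c_i$, and decompose $T=\bigoplus T^i$ and $t=\sum t^i$
accordingly. Since $c_i-c_{i-1}\le w$, triangularity implies that $\delta(t)^i$
and $(gt-t)^i$ depend only on the levels below $i$, for $\delta\in L_+$ and
$g\in G_+$. By \eqref{tj}, $\Tj_i(F_t)$ is the direct sum of the free module on
the basis monomials of degree $\le d$ and
\[
Q_i(t)=T(B)\big/\bigl(W_t+T(B)\cap H_{c_i}\bigr).
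\]
So $t\in U_{\ur}(B)$ means that the image of $W_t$ in the first $i$ levels is a
direct summand of rank $r_i$, for all $i$. The {\bf initial terms} of level $i$
form the module
\[
W_t^i=\{v^i\mid v\in W_t\cap H_{c_{i-1}}\}\subset T^i(B).
\]

If $\ur=0$, then $\varepsilon(t)=0$ on $U_{\ur}$, so $U_{\ur}$ is the reduced point
$0$. In the next two statements we assume $\ur\ne0$, and $h$ denotes the first
index with $r_h\ne0$.

\begin{lemma}\label{bundle}
Let $t\in U_{\ur}(B)$.
\begin{enumerate}
\item The modules $W^i_t$ define a subbundle $W^i$ of the trivial bundle with fibre
$T^i$ on $U_{\ur}$. We have $W^i_{gt}=W^i_t$ for $g\in G_+(B)$, and
$W^i_{\lambda t}=\lambda W^i_t$ for $\lambda\in B^*$.
\item The coordinates of level $h$ are $G_+$-invariant on $U_{\ur}$ and have no
common zero there.
\item For $i>h$ we have
$W_t^i=\{\delta(t)^i\mid\delta\in B\otimes L_+,\ \delta(t)\in H_{c_{i-1}}\}$.
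\end{enumerate}
\end{lemma}

\begin{proof}
1. The exact sequence $0\to T^i(B)/W_t^i\to Q_i(t)\to Q_{i-1}(t)\to0$ splits,
because the $Q_i(t)$ are projective. Hence $W_t^i$ is a direct summand of rank
$r_i-r_{i-1}$ and commutes with base change. The group $G^\circ$ normalizes $L$, so
the differential of $g\in G^\circ(B)$ maps $W_t$ onto $W_{gt}$. For $g\in G_+(B)$
this differential is block triangular with respect to the levels, with the
identity on the diagonal. For $g=\lambda$ it is the linear map $\lambda$ itself.

2. From $r_{h-1}=0$ we get $\varepsilon(t)\in W_t\subset H_{c_{h-1}}$, so $t$
vanishes in the levels below $h$. For $\delta\in B\otimes L_+$, therefore,
$\delta(t)$ agrees with $\delta(0)=0$ in the levels $\le h$. By Lemma \ref{flow},
$t^h$ is invariant. Moreover $W_t^h=B\,\varepsilon(t)^h$ is a direct summand of
positive rank, so the coordinates of $t^h$ generate the unit ideal.

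3. Suppose $b\varepsilon(t)+\delta(t)\in H_{c_{i-1}}$ with
$\delta\in B\otimes L_+$. Its component of level $h$ is $b\varepsilon(t)^h=0$, and
so $b=0$.
\end{proof}

Put $P=\bigoplus_{i>h}W^i$, a subbundle of the trivial bundle with fibre $T$. For
a set $J\subset\{1,\dots,k\}$ with $\operatorname{rank}P$ elements, let $p_J$ be the
corresponding Pl\"ucker coordinate of $P$. It is a section of $(\det P)^{-1}$. Put
\[
Z_J=\{p_J\ne0\}\subset U_{\ur},\qquad C_J=\{t_j=0\text{ for }j\in J\}\subset T,
\qquad Y_J=Z_J\cap C_J .
\]
The open sets $Z_J$ cover $U_{\ur}$ and are $G^\circ$-invariant by Lemma
\ref{bundle}. On $Z_J$ we have $P\oplus C_J=T$. Both summands are sums of their
components in the various levels, so that
\begin{equation}\label{compl}
C_J^i=T^i\quad(i\le h),\qquad W^i\oplus C_J^i=T^i\quad(i>h).
\end{equation}

\begin{proposition}\label{slice}
For $t\in Z_J(B)$, the orbit $G_+(B)t$ contains exactly one point of $Y_J(B)$.
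\end{proposition}

\begin{proof}
Let $i$ be the first level with $t^i\notin C_J^i(B)$; then $i>h$. By \eqref{compl}
and Lemma \ref{bundle} there is a $\delta\in B\otimes L_+$ with
$\delta(t)\in H_{c_{i-1}}$ and $t^i+\delta(t)^i\in C_J^i(B)$. By Lemma \ref{flow},
the point $\exp(\delta)t\in Z_J(B)$ lies in $C_J$ in all levels $\le i$. Induction
gives existence.

Suppose that $t$ and $t'=\exp(\delta)t$ lie in $Y_J(B)$ and differ for the first
time in level $i$. Then $i>h$ by Lemma \ref{bundle}, and Lemma \ref{flow} gives
$(t'-t)^i=\delta(t)^i\in W_t^i\cap C_J^i(B)=0$. This is a contradiction.
\end{proof}

We can now prove the theorem of Greuel, Hertling and Pfister.

\begin{theorem}\label{main}
Let $G=\exp L_+\rtimes(E_{f_0}\cdot\C^*)\subset\Aut(T_-)$.
\begin{enumerate}
\item Every $G$-orbit is a finite union of integral manifolds of $\cL$.
\item Each stratum $U_{\ur}$ is $G$-invariant and has a geometric quotient
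$\pi:U_{\ur}\to U_{\ur}/G$. The quotient is locally closed in a weighted projective
space (indeed, in an ordinary one).
\item For $\ut=\underline\mu-\ur$, the space $U_{\ur}/G$ is a coarse moduli space for
$\Def^-_{X_0,\ut}$ on the category of complex spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The group $G^\circ$ is connected, and its Lie algebra $L$ generates $\cL$ as an
$A$-module. So its orbits are the maximal integral manifolds of $\cL$. It has
finite index in $G$.

2. We have seen that $U_{\ur}$ is invariant, and we may assume $\ur\ne0$. We divide
by $G_+$, $\C^*$ and $E$ in turn.

The point given by Proposition \ref{slice} is unique, and hence compatible with
base change. It thus defines a retraction $\rho_J:Z_J\to Y_J$, which is
$G_+$-invariant and $\C^*$-equivariant and whose fibres are the $G_+$-orbits. On
an affine open subset of $Z_J$ we have $\rho_J(t)=g(t)t$ for some morphism $g$ to
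$G_+$. So every $G_+$-invariant morphism $\phi$ on an invariant open subset of
$Z_J$, algebraic or holomorphic, satisfies $\phi=\phi\circ\rho_J$. In particular
$\rho_J$ is a geometric quotient.

The scheme $Y_J$ is locally closed and $\C^*$-invariant in $T\setminus\{0\}$. It
therefore has a geometric quotient $Y_J/\C^*$, locally closed in
$\P(e_1,\dots,e_k)$. If $t_l$ is a coordinate of level $h$, the part of this
quotient where $t_l\ne0$ is
\[
M_{J,l}=(Y_J\cap\{t_l=1\})\big/\{\lambda\mid\lambda^{e_l}=1\},
\]
which is quasiaffine by (A). It is the geometric quotient of $Z_J\cap\{t_l\ne0\}$
by $G^\circ$, and these invariant open sets cover $U_{\ur}$. Geometric quotients are
unique and restrict to invariant open subsets. So the $M_{J,l}$ glue to a geometric
quotient $M^\circ=U_{\ur}/G^\circ$ of finite type.

To see that $M^\circ$ is quasiprojective, put $e_J=\sum_{j\in J}e_j$. By Lemma
\ref{bundle}, the ratio $p_{J'}/p_J$ is $G_+$-invariant and has weight $e_{J'}-e_J$
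under $\C^*$. Choose an integer $b$ larger than all $e_J$ and a positive common
multiple $e$ of the $e_j$. Consider the sections
\[
p_J^{\,e}\;t_l^{\,e(b-e_J)/e_l}\qquad(t_l\text{ of level }h)
\]
of $(\det P)^{-e}$. They have no common zero, and their ratios are
$G^\circ$-invariant. So they define a morphism from $M^\circ$ to a projective space.
The preimages of the standard affine charts are the $M_{J,l}$. Hence this morphism
is quasiaffine, and $M^\circ$ is quasiprojective by (B). By (A), the geometric
quotient $U_{\ur}/G=M^\circ/E$ exists and is quasiprojective.

The construction also shows that every $G$-invariant holomorphic map $\phi$ on
$U_{\ur}$ factors uniquely through $\pi$. Indeed, on $Z_J\cap\{t_l\ne0\}$ we have
$\phi=\phi\circ\rho_J$. Locally we can extract an $e_l$-th root of $t_l$, so $\phi$
is determined by its restriction to $Y_J\cap\{t_l=1\}$. What remains are two
quotients by finite groups, to which (A) applies.

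3. Let $\mathcal X\to S$ represent an element of $\Def^-_{X_0,\ut}(S)$, and let $f$ be
a local equation at $s$. By Proposition \ref{nf} and Lemma \ref{conv}, the family
is isomorphic near $s$ to the pull-back of $\{F=0\}$ under the holomorphic map
$t=N(f)$. This map factors through $U_{\ur}$, because the family is $\ut$-constant.
By Theorem \ref{orbits}, any two maps which induce the family differ at each point
$s$ by an element of $G(\cO_{S,s})$. Hence the local maps $\pi\circ t$ glue to a
morphism $S\to U_{\ur}/G$, which depends only on the isomorphism class of the
family. This defines a natural transformation $\psi$. It is bijective over a
reduced point by Theorem \ref{orbits} for $B=\C$.

Let $\psi':\Def^-_{X_0,\ut}\to\Hom(-,M')$ be another natural transformation, and let
$\phi:U_{\ur}\to M'$ be its value on the family $\{F=0\}$ over $U_{\ur}$. The
pull-backs of this family under the action and the projection
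$G\times U_{\ur}\to U_{\ur}$ are locally isomorphic, again by Theorem \ref{orbits}.
So $\phi$ is $G$-invariant, and $\phi=\bar\phi\circ\pi$ for a unique $\bar\phi$. Since
every family is locally a pull-back of $\{F=0\}$, naturality gives
$\psi'=\bar\phi\circ\psi$. Evaluating on $\{F=0\}$ shows that no other morphism has
this property.
\end{proof}

\noindent{\bf Example} (continued). For $c_i=21+3i$ the levels are
$\{t_1,t_2,t_3\}$, $\{t_4\}$ and $\{t_5\}$. On the stratum $D\ne0$ the bundle $P$ is
spanned by $m_4$ and $m_5$. The slice is $t_4=t_5=0$, and the moduli space is the
quotient of $\{D\ne0\}\subset\P(1,1,2)$ by $E$. On the stratum $D=0$,
$(t_1,t_2)\ne(0,0)$, the bundle $P$ is spanned by $m_5$. The slice $t_5=0$ has
coordinates $t_1,t_2,t_4$, and the moduli space is the quotient of
$\P(1,1,5)\setminus\{(0:0:1)\}$ by $E$. These are the two positive-dimensional
moduli spaces found in \cite[\S4]{GHP}.

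\begin{remark}
1. The proof shows what the Hilbert function is needed for. Its steps have length
at most $w$, so $G_+$ acts trivially on the initial terms of each level, and its
constancy makes these initial terms a vector bundle. No filtration of $L_+$ enters,
and this is why the symmetry of \cite[Proposition 3.2]{GHP} is not required.

2. The theorem holds for every sequence $c_i$ with steps at most $w$. This includes
$c_i=d+i$, and the sequence of multiples of $w$ beyond $d$ when $w$ does not divide
$d$.

3. The hypothesis $w_i\le d/2$ cannot be dropped from Theorem \ref{filt}. For $xy$
with weights $1,2$ and $d=3$, the exchange of $x$ and $y$ does not preserve the
filtration. In this case $a=b=\frac12$, and $(1-a)d\le(1-a^2)w_j$ holds with
equality for $w_j=2$.
\end{remark}

\begin{thebibliography}{GHP}
\bibitem[AGV]{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko,
\emph{Singularities of differentiable maps I}, Birkh\"auser, 1985.
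\bibitem[BKP]{BKP} J.~W.~Bruce, N.~P.~Kirk, A.~A.~du~Plessis, Complete transversals
and the classification of singularities, \emph{Nonlinearity} 10 (1997), 253--275.
\bibitem[Ca]{Ca} H.~Cartan, Quotient d'un espace analytique par un groupe
d'automorphismes, in: \emph{Algebraic geometry and topology}, Princeton Univ.\
Press, 1957, 90--102.
\bibitem[EGA]{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique II,
\emph{Publ.\ Math.\ IH\'ES} 8 (1961).
\bibitem[GHP]{GHP} G.-M.~Greuel, C.~Hertling, G.~Pfister, Moduli spaces of
semiquasihomogeneous singularities with fixed principal part, \emph{J.\ Algebraic
Geom.} 6 (1997). Numbering as in arXiv:alg-geom/9503013.
\bibitem[GP]{GP} G.-M.~Greuel, G.~Pfister, Geometric quotients of unipotent group
actions, \emph{Proc.\ London Math.\ Soc.} 67 (1993), 75--105.
\bibitem[HH]{HH} A.~Hefez, M.~E.~Hernandes, The analytic classification of plane
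branches, \emph{Bull.\ London Math.\ Soc.} 43 (2011), 289--298.
\bibitem[HHJ]{HHJ} E.~Hamilton, V.~Hoskins, J.~Jackson, Relative geometric invariant
theory: reductive and non-reductive, arXiv:2609.05942.
\bibitem[LP]{LP} O.~A.~Laudal, G.~Pfister, \emph{Local moduli and singularities},
Lecture Notes in Math.\ 1310, Springer, 1988.
\bibitem[Mo]{Mo} L.~Modin, Moduli spaces for $\Theta$-strata and non-reductive
quotients, arXiv:2505.22812.
\bibitem[Q]{Q} Y.~Qiao, GIT for $\hat U$-actions on algebraic $\C$-schemes,
arXiv:2204.13884.
\bibitem[SGA]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
(SGA 1)}, Lecture Notes in Math.\ 224, Springer, 1971.
\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables},
Springer, 1972.
\end{thebibliography}
\end{document}
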